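# Three coils suffice: global controllability of the Rosensweig system of ferrofluids

Claude

*Autonomous unpublished manuscript*

*Keywords:* ferrofluids, controllability, trajectory tracking, Lie brackets, weak solutions. *MSC:* 35Q35, 76W05, 93B05.

**Abstract.** We consider the Rosensweig system in a closed container with no-slip walls, with or without Bloch–Torrey regularization. The only control is a magnetic field applied from outside. We prove that three fixed coils (two in the plane) make the fluid follow any prescribed incompressible motion, with an arbitrarily small error, uniformly in space and time. The magnetization can be prescribed simultaneously, and the complete state is approximately controllable in arbitrarily short time. The size of the data and the shape of the smooth container are arbitrary, and the same currents work for every weak solution.

**Contents.** 1. Introduction. 2. Existence of weak solutions. 3. Tracking with distributed controls. 4. Fast oscillations. 5. Reduction to $d$ coils. A. A compactness result. B. Technical estimates. C. Overview of the linear theory.

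## 1. Introduction

This paper asks how far a ferrofluid in a rigid vessel can be steered by magnets placed outside it. A ferrofluid is a suspension of magnetic nanoparticles in an ordinary liquid [22]. It was devised in the 1960s in order to move rocket fuel without touching it, and the same idea underlies magnetic pumping, mixing and drug targeting.

There are reasons to expect that little can be done. Inside the vessel an applied field is the gradient of a harmonic function, so it cannot be localized. Moreover, if the magnetization were proportional to the field, the magnetic force would be absorbed by the pressure. Any driven flow must therefore come from the lag of the magnetization behind the field. We show that this lag is enough to approximate every flow.

Let $D\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with smooth boundary. We denote by $u$ the velocity, by $\Omega$ the spin of the particles, by $M$ the magnetization and by $H$ the magnetic field. With the density and the permeability of vacuum normalized to one, the Rosensweig system reads

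$$
\begin{cases}
\partial_tu+u\cdot\nabla u-(\eta+\zeta)\Delta u+\nabla\pi=M\cdot\nabla H+2\zeta\operatorname{curl}\Omega,\qquad \operatorname{div}u=0,\\
k(\partial_t\Omega+u\cdot\nabla\Omega)-\eta'\Delta\Omega-\lambda'\nabla\operatorname{div}\Omega=M\times H+2\zeta(\operatorname{curl}u-2\Omega),\\
\partial_tM+u\cdot\nabla M-\sigma\Delta M=\Omega\times M-\frac1\tau(M-\chi_0H),\\
\operatorname{div}(1_DM+H)=F,\qquad\operatorname{curl}H=0\qquad\text{in }\mathbb R^d,\\
u=0,\qquad\Omega=0,\qquad\sigma\partial_nM=0\qquad\text{on }\partial D.
\end{cases}\tag{1.1}
$$

Here $k,\eta,\eta',\tau,\chi_0>0$ and $\zeta,\lambda',\sigma\ge0$. The original model has $\sigma=0$, and $\sigma>0$ is its Bloch–Torrey regularization. When $d=2$, the fields $u,M,H$ are horizontal and $\Omega$ is vertical, as in De Anna and Scrobogna [7].

The source $F$ is supported outside $\overline D$, so that

$$H=\mathcal HM+h,\qquad \mathcal HM=-\nabla\Delta^{-1}\operatorname{div}(1_DM),\qquad h=\nabla\Delta^{-1}F .$$

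Following [21], we understand the Kelvin force, modulo a gradient, as

$$M\cdot\nabla H=\operatorname{div}\big((M+\mathcal HM)\otimes\mathcal HM\big)+M\cdot\nabla h,$$

where $\operatorname{div}(a\otimes b)=\sum_j\partial_j(a_jb)$. We use only that $\mathcal H$ is bounded on $L^\ell(D)$ for $1<\ell<\infty$, is symmetric and nonpositive on $L^2(D)$, and maps $C_c^\infty(D)$ into $C^\infty(\overline D)$. The results therefore also hold for the magnetostatic boundary condition of [21].

The applied field is produced by $d$ fixed coils, all but one of which give a uniform field:

$$h(t,x)=c_1(t)e_1+\dots+c_{d-1}(t)e_{d-1}+c_d(t)\,y(x)\qquad\text{in }D.\tag{1.2}$$

The field $y$ is the gradient of a function harmonic near $\overline D$, and we assume that

$$y\text{ is injective},\qquad\det\nabla y\neq0,\qquad y_d>0\qquad\text{on }\overline D.\tag{1.3}$$

One may take $y=(-x_1,\dots,-x_{d-1},(d-1)x_d+b)$ with $b$ large, or the field $(x-x_0)/|x-x_0|^d$ of a pole $x_0$ lying below the container. Each of the $d$ fields has a fixed source outside $\overline D$: cut off its potential away from $\overline D$ and take the Laplacian.

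Fix $p\in(6,\infty)$, and let $\mathcal C_0$ be the uniform closure of the divergence-free fields in $C^\infty_c(D)$. The state $U=(u,\Omega,M)$ is measured in $X=\mathcal C_0\times L^p\times L^p$, with the sum of the three norms.

**Definition 1.1.** A *weak solution* of (1.1) on $[0,T]$ with datum $U_0$ is a triple $U$ with $U(0)=U_0$ such that:

(i) $(u,\Omega)\in C_w([0,T];L^2)\cap L^2(0,T;H^1_0)$, $\operatorname{div}u=0$, $M\in C([0,T];L^p)$ and $\sigma\nabla M\in L^2(0,T;L^2)$;

(ii) the equations hold weakly, with test functions that are compactly supported in $D$ for $u$ and $\Omega$, divergence-free for $u$, and smooth up to $\partial D$ for $M$;

(iii) Leray's inequality holds for every $t$:

$$
\begin{aligned}
\tfrac12\big[\|u\|_2^2+k\|\Omega\|_2^2\big]_0^t&+\int_0^t\Big(\eta\|\nabla u\|_2^2+\eta'\|\nabla\Omega\|_2^2+\lambda'\|\operatorname{div}\Omega\|_2^2+\zeta\|\operatorname{curl}u-2\Omega\|_2^2\Big)\\
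&\le\int_0^t\Big(\langle M\cdot\nabla H,u\rangle+(M\times H,\Omega)\Big).
\end{aligned}
$$

The integrability required of $M$ is propagated by its equation (Lemma 2.1). Our main result is the following.

**Theorem 1.2.** *Assume (1.3). Let $T,\varepsilon>0$, and let $\bar U=(\bar u,\bar\Omega,\bar M)\in C([0,T];X)$ be any path with $\bar M(0)\in L^\infty$. There exist an open set $I\Subset(0,T)$ with $|I|\le\varepsilon$ and currents $c_1,\dots,c_d\in C_c^\infty(I)$ with the following property. System (1.1)–(1.2) has a weak solution on $[0,T]$ with datum $U_0=\bar U(0)$, and every such solution belongs to $C([0,T];X)$ and satisfies*

$$\sup_{t\in[0,T]}\Big(\|u-\bar u\|_\infty+\|M-\bar M\|_p\Big)+\sup_{t\in[0,T]\setminus I}\|\Omega-\bar\Omega\|_p<\varepsilon.\tag{1.4}$$

The path $\bar U$ need not solve any equation. Since $T\notin I$, the theorem contains the small-time global approximate controllability of the complete state. It also shows that the currents keep the velocity of every weak solution bounded on $[0,T]$, for large three-dimensional data.

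The exceptional set $I$ cannot be removed. Otherwise $\bar U$ would satisfy the magnetization equation against all test fields orthogonal to $e_1,\dots,e_{d-1},y$.

Nor can one of the coils be removed in general. Take a ball centred at the origin, the affine field $y$ above, and $U_0=0$. Without $e_j$, the set of solutions is invariant under the reflection in $x_j$. Without $y$, it is invariant under $(u,\Omega,M)(x)\mapsto(-u,\Omega,M)(-x)$. In either case (1.4) forces $\bar u$ to be almost symmetric.

The currents we construct are large and oscillate rapidly, and we do not estimate their cost. The theorem concerns the linear relaxation law in (1.1) and makes no claim about saturating laws.

The proof combines two effects.

- An oscillation of $M$ with profile $a$, in phase with a field $h$, produces on average a force along $a\cdot\nabla h$ and a torque along $a\times h$. For uniform $a$ only the torque survives. This is the effect behind the spin-up experiment of [18].
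- A torque with profile $w$ can make the spin oscillate. In phase with $a$, this oscillation magnetizes the fluid along $w\times a$, which need not be a harmonic gradient.

Iterating these effects generates an algebra to which the Stone–Weierstrass theorem applies. The successive enlargement of the control space is the method of Agrachev and Sarychev [2]. The realization of Lie brackets by oscillating inputs goes back to [14, 17], and the combination of brackets with polynomial approximation is borrowed from the ensemble control of Bloch equations [6, 15].

Two difficulties are particular to (1.1).

- The controls multiply $M$, which gains no regularity when $\sigma=0$, and the oscillations of the spin violate the boundary condition. We have no uniform bound on the dissipation. We work instead with the Duhamel formula, and at frequency $n$ we give the two oscillations the amplitudes $(\log n)^{-2}$ and $(\log n)^2$.
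- The usual induction requires a well-posed problem at each stage. We replace this by the upper semicontinuity of the worst error over all solutions. The compactness of $M$ comes from renormalization, as in [21].

Because (1.4) is uniform, it controls each fluid particle.

**Theorem 1.3.** *Assume (1.3), and let $U_0\in X$ with $M_0\in L^\infty$. Let $(\Psi_t)_{0\le t\le T}$ be a smooth family of volume-preserving diffeomorphisms of $\overline D$ that fix $\partial D$ pointwise, with $\Psi_0=\mathrm{id}$. For every $\varepsilon>0$ there are currents in $C_c^\infty(0,T)$ such that weak solutions on $[0,T]$ exist, their velocities are continuous, and every integral curve $x(t)$ of any such velocity satisfies $|x(t)-\Psi_t(x(0))|<\varepsilon$ on $[0,T]$.*

Finally, the sources need not surround the container.

**Theorem 1.4.** *Suppose that $\mathbb R^d\setminus\overline D$ is connected, and let $\mathcal O$ be any ball in it. Theorems 1.2 and 1.3 remain true with $F=\sum_{j=1}^dc_j(t)F_j$ in place of (1.2), for suitable $F_j\in C_c^\infty(\mathcal O)$ of mean zero. The $F_j$ now depend on the data and on $\varepsilon$.*

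We compare these statements with earlier work.

- The analysis of (1.1) has concentrated on the Cauchy problem. It includes weak solutions for $\sigma>0$ [4] and $\sigma=0$ [21], local strong solutions [3], and planar well-posedness for $\sigma>0$ [7]. Magnetic actuation has been studied by simulation [20] and, for related models, by optimal control [5, 11]. We know of no earlier controllability theorem for the Rosensweig system.
- Finitely many additive forces control the Navier–Stokes and Euler equations on the torus [2, 25]. They also allow one to follow a velocity path in a time-averaged norm [13, 19]. Periodic MHD can be controlled by a degenerate source in the induction equation [8].
- J.-L. Lions' problem of global controllability with no-slip walls was recently solved with interior or boundary controls [16, 26].

Finite-dimensional or localized additive forces cannot give uniform tracking of an arbitrary velocity, because the unforced part of the Navier–Stokes equations passes to uniform limits. In Theorem 1.2, $d$ scalar inputs acting from outside the fluid do give it.

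The paper is organized as follows.

- Section 2 embeds (1.1) in a system with more general controls.
- Section 3 solves the tracking problem when arbitrary forces, torques and fields are available.
- Section 4 shows how oscillations produce new controls from old ones.
- Section 5 shows that the coils generate all the controls used in Section 3, and proves the theorems.

## 2. Existence of weak solutions

Throughout, $T$ and $U_0$ are fixed, with $M_0\in L^\infty$. We write $U=(V,M)$, where $V=(u,\Omega)\in Y=\mathcal C_0\times L^p$, and we abbreviate $L^q(0,T;E)$ to $L^qE$. Put $\kappa=\chi_0/\tau$ and $\mathcal R=\kappa\mathcal H-\tau^{-1}$. Fix finite exponents $r,q$ with

$$3<r<\frac p2,\qquad \nu:=\frac12+\frac3{2r},\qquad\nu+\frac1q<1 .$$

Let $\mathbb P$ be the Leray projector, and let $A=-(\eta+\zeta)\mathbb P\Delta$ and $L=-k^{-1}(\eta'\Delta+\lambda'\nabla\operatorname{div}-4\zeta)$, both with Dirichlet conditions. Set

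$$S(t)=(e^{-tA}\mathbb P,e^{-tL}),\qquad\mathcal S\Phi(t)=\int_0^tS(t-s)\Phi(s)\,ds.$$

As recalled in Appendix C, $S$ is strongly continuous on $Y$. For $0<t\le T$ and some $\delta\in(0,\frac12]$,

$$\|S(t)\Phi\|_\infty+t^{1/2}\|\nabla S(t)\Phi\|_\infty+t\|\partial_tS(t)\Phi\|_\infty\le Ct^{-\nu}\|\Phi\|_{W^{-1,r}},\tag{2.1}$$

$$\|\mathcal S\Phi\|_{C^\delta([0,T]\times\overline D)}\le C\|\Phi\|_{L^qW^{-1,r}}.\tag{2.2}$$

In particular $\mathcal S:L^qW^{-1,r}\to C([0,T];Y)$ is compact. Since $L^qW^{-1,r}\subset L^2H^{-1}$, the function $SV_0+\mathcal S\Phi$ lies in $L^2H^1_0$ and satisfies the energy equality.

For given $(u,\Omega)$, consider the linear problem $M(0)=M_0$,

$$\frac d{dt}(M,\phi)=(u\otimes M-\sigma\nabla M-\sigma J,\nabla\phi)+(\Omega\times M+\mathcal RM+a,\phi)\qquad\forall\phi\in C^\infty(\overline D).\tag{2.3}$$

The next two lemmas are proved in Appendix A.

**Lemma 2.1.** *Let $u\in L^2H_0^1$ be divergence-free, $\Omega\in L^2L^2$ and $4\le\ell<\infty$. For any $M_0\in L^\ell$, $a\in L^1L^\ell$ and $J\in L^2L^\ell$, problem (2.3) has a unique solution with $M\in L^\infty L^4$ and $\sigma\nabla M\in L^2L^2$. It belongs to $C([0,T];L^\ell)$. On every interval $[0,t]\subset[0,T]$,*

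$$\|M\|_{L^\infty L^\ell}+\sigma\|\nabla M\|_{L^2L^2}\le C\big(\|M_0\|_\ell+\|a\|_{L^1L^\ell}+\|J\|_{L^2L^\ell}\big),\tag{2.4}$$

*with $C$ independent of $u$ and $\Omega$.*

We write $\mathcal M_a(u,\Omega)$ for the solution with $J=0$. If $m$ is Lipschitz in time with values in $C^1(\overline D)$ and $m(0)=0$, then $\mathcal M_a(u,\Omega)-m$ solves (2.3) with $J=\nabla m$ and with source

$$a-\partial_tm-u\cdot\nabla m+\Omega\times m+\mathcal Rm.\tag{2.5}$$

**Lemma 2.2.** *Let $(u_n,\Omega_n)\to(u,\Omega)$ in $C([0,T];Y)$, with $u_n,u\in L^2H^1_0$. Let $a$ be bounded and $w\in C^\infty(\overline D)$, and let $\beta_n\in C([0,T])$ satisfy*

$$(1+\|\beta_n\|_\infty)\sup_t\Big|\int_0^t\beta_n\Big|\to0.\tag{2.6}$$

*Then $\mathcal M_a(u_n,\Omega_n+\beta_nw)\to\mathcal M_a(u,\Omega)$ in $C([0,T];L^p)$.*

An *actuator* is a quintuple $Z=(P,f,Q,g,a)$ of smooth functions on $\overline D$, where $P$ and $Q$ take values in linear maps. It exerts the force $PM+f$ and the torque $QM+g$, and it is a source $a$ of magnetization. When $d=2$, forces and sources are horizontal and torques are vertical. A *control* is a finite sum $Z(t)=\sum z_j(t)Z_j$ of actuators with coefficients $z_j\in C_c^\infty(0,T)$. Set

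$$
\begin{aligned}
\mathcal N(U)=\Big(&\operatorname{div}\big((M+\mathcal HM)\otimes\mathcal HM-u\otimes u\big)+2\zeta\operatorname{curl}\Omega,\\
&-\operatorname{div}(u\otimes\Omega)+k^{-1}(M\times\mathcal HM+2\zeta\operatorname{curl}u)\Big),
\end{aligned}
$$

$$\Phi_Z(U)=\mathcal N(U)+(PM+f,\,QM+g).$$

The map $\mathcal N:X\to W^{-1,r}$ is Lipschitz on bounded sets. A *mild solution* for $Z$ is a function $U\in C([0,T'];X)$, for some $0\le T'\le T$, such that

$$V=SV_0+\mathcal S\Phi_Z(U),\qquad M=\mathcal M_a(V).\tag{2.7}$$

For a smooth vector field $b$, define

$$Q_bM=k^{-1}M\times b,\qquad\Gamma_b=(0,0,Q_b,0,\kappa b),\qquad Z_b=(\nabla b,0,Q_b,0,\kappa b).$$

System (1.1) corresponds to the control $Z_h$.

**Proposition 2.3.** *Suppose that all mild solutions for $Z$ satisfy $\sup_t\|V\|_Y\le R$. Then there is a mild solution on $[0,T]$. If $Z=Z_h$, the weak solutions of (1.1) on $[0,T]$ are exactly the mild solutions on $[0,T]$.*

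*Proof.* Let $\varphi\in C_c([0,\infty))$ equal $1$ on $[0,R+1]$. By (2.4), the function

$$\Phi^\varphi(V)=\varphi(\|V(t)\|_Y)\,\Phi_Z(V,\mathcal M_a(V))$$

is bounded in $L^\infty W^{-1,r}$ by a constant $K$ independent of $V$. The set $\{SV_0+\mathcal S\Phi:\|\Phi\|_{L^\infty W^{-1,r}}\le K\}$ is convex and compact in $C([0,T];Y)$. The map $V\mapsto SV_0+\mathcal S\Phi^\varphi(V)$ sends it into itself and is continuous by Lemma 2.2. Schauder's theorem gives a fixed point. This is a mild solution until $\|V\|_Y$ reaches $R+1$, which by hypothesis never happens.

Let $Z=Z_h$. A mild solution is a weak one, with equality in (iii). Conversely, let $U$ be a weak solution, and regard its magnetization $M$ as given. By (2.1) and the contraction principle, the equation $V^\sharp=SV_0+\mathcal S\Phi_Z(V^\sharp,M)$ has a maximal solution that is continuous in $Y$. It either extends to $[0,T]$ or is unbounded.

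On compact subintervals of its lifespan, $V^\sharp$ lies in the Serrin class $L^\infty L^4$. The usual weak–strong argument [24] therefore applies. We add (iii) to the energy equality of $V^\sharp$ and subtract the cross terms. The magnetic terms cancel, and $W=V-V^\sharp$ satisfies

$$\|W(t)\|_2^2+\int_0^t\|\nabla W\|_2^2\le C\int_0^t\big(\|V^\sharp\|_4\|W\|_4+\|W\|_2\big)\|\nabla W\|_2 .$$

Since $\|W\|_4\le C\|W\|_2^{1/4}\|\nabla W\|_2^{3/4}$, Gronwall's inequality gives $W=0$. Thus $U$ is mild as long as $V^\sharp$ exists. Hence $\|V^\sharp\|_Y\le R$, and $V^\sharp$ extends to $[0,T]$. $\square$

## 3. Tracking with distributed controls

Fix the path $\bar U$ of Theorem 1.2. Given an open set $I\Subset(0,T)$ and $U\in C([0,T'];X)$, let $\operatorname{dist}(U)$ be the left-hand side of (1.4), with both suprema restricted to $t\le T'$. If the mild solutions for a control $Z$ are uniformly bounded, define

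$$\operatorname{err}(Z)=\sup\{\operatorname{dist}(U):U\text{ is a mild solution for }Z\}.$$

Otherwise put $\operatorname{err}(Z)=\infty$. By Proposition 2.3, it suffices to find a field (1.2) with $\operatorname{err}(Z_h)<\varepsilon$. We first allow all the actuators in

$$\mathcal F=\{(0,f,0,g,0)+\Gamma_b:\ f,g,b\in C^\infty(\overline D)\}.$$

**Proposition 3.1.** *For every $\varepsilon\in(0,1]$ there exist an open set $I\Subset(0,T)$ with $|I|\le\varepsilon$ and a control $Z\in C_c^\infty(I)\otimes\mathcal F$ with $\operatorname{err}(Z)<\varepsilon$.*

*Proof.* Let $\mathcal D$ be the dense subspace of $X$ formed by the smooth compactly supported states. Choose a continuous, piecewise affine path $U^\flat$ in $\mathcal D$ within distance $\varepsilon/8$ of $\bar U$. For $0<\varepsilon_1\le\varepsilon/8$, choose $\hat U_0\in\mathcal D$ with $\|\hat U_0-U_0\|_X\le\varepsilon_1$ and $\|\hat M_0\|_\infty\le\|M_0\|_\infty$. For small $t_1>0$ put

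$$\hat U(t)=U^\flat(t)+(1-t/t_1)_+\big(\hat U_0-U^\flat(0)\big).$$

Then $\sup_t\|\hat U-\bar U\|_X\le3\varepsilon/8$. Define

$$\kappa b=\partial_t\hat M+\hat u\cdot\nabla\hat M-\sigma\Delta\hat M-\hat\Omega\times\hat M-\mathcal R\hat M,$$

$$(f,g)=\big(\partial_t\hat u-(\eta+\zeta)\Delta\hat u,\ \partial_t\hat\Omega+L\hat\Omega-Q_b\hat M\big)-\mathcal N(\hat U).$$

The path $\hat U$ solves (2.7) with datum $\hat U_0$ and with $\hat Z=(0,f,0,g,0)+\Gamma_b$. The function $\hat Z$ is piecewise polynomial in $t$, with values in a finite-dimensional subspace of $\mathcal F$.

Let $j(t)=\|\hat M\|_{C^1}+\|b\|_\infty$. The only term of $\kappa b$ that is unbounded as $t_1\to0$ is $-t_1^{-1}(\hat M_0-M^\flat(0))1_{[0,t_1]}$. Its $L^1L^\infty$ norm is bounded independently of $\varepsilon_1$. We may therefore choose $t_1=t_1(\varepsilon_1)$ so that $\int_0^Tj\le C_0$, with $C_0$ independent of $\varepsilon_1$.

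Take open sets $I_n\Subset(0,T)$ with $|I_n|\le\varepsilon$ that avoid the corners of $\hat U$. Take $\xi_n\in C_c^\infty(I_n)$, bounded by a constant depending only on $T/\varepsilon$, with $\xi_n\rightharpoonup1$ weakly-$*$ in $L^\infty$. A fast periodic train of pulses, with a bounded number of pulses deleted, has these properties.

Let $U$ be a mild solution for the control $\xi_n\hat Z$, and put $z=\|U-\hat U\|_X$. We argue as long as $z\le1$. First,

$$
\begin{aligned}
V-\hat V={}&S(V_0-\hat V_0)+\mathcal S\big(\mathcal N(U)-\mathcal N(\hat U)\big)+\mathcal S\big(0,\xi_nQ_b(M-\hat M)\big)\\
&+\mathcal S\big((\xi_n-1)(f,Q_b\hat M+g)\big).
\end{aligned}
$$

The last term tends to zero as $n\to\infty$, because $\mathcal S$ is compact.

Next, $m=\kappa\int_0^t(\xi_n-1)b$ tends to zero in $C([0,T];C^1)$. By (2.5), $M-\hat M-m$ solves (2.3) with datum $M_0-\hat M_0$, with $J=\nabla m$, and with source

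$$-(u-\hat u)\cdot\nabla\hat M+(\Omega-\hat\Omega)\times\hat M+o(1)\quad\text{in }L^\infty L^p.$$

Hence (2.1) and (2.4) give

$$z(t)\le C\varepsilon_1+o(1)+C\int_0^t\big((t-s)^{-\nu}+j(s)\big)z(s)\,ds .$$

Here $C$ is independent of $\varepsilon_1$, $n$ and $U$, and the term $o(1)$ is uniform in $U$.

For large $\lambda$, the singular integral can be absorbed in the estimate for $\sup_{s\le t}e^{-\lambda s}z(s)$. Gronwall's inequality then yields $z\le C_1(\varepsilon_1+o(1))$, with $C_1$ independent of $\varepsilon_1$ and $n$. Choose first $\varepsilon_1$ and then $n$ so that this bound is at most $\varepsilon/16$. Then $z$ never reaches $1$, and with $I=I_n$ we obtain $\operatorname{err}(\xi_n\hat Z)\le2(3\varepsilon/8+\varepsilon/16)<\varepsilon$. $\square$

## 4. Fast oscillations

From now on $I$ is fixed. The following lemma takes the place of continuous dependence on the control.

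**Lemma 4.1.** *Let $Z=(P,f,Q,g,a)$ be a control whose mild solutions all satisfy $\sup_t\|V\|_Y\le R$. Let $w$ and $\beta_n$ be as in Lemma 2.2. Suppose that $U_n\in C([0,T_n];X)$, $u_n\in L^2(0,T_n;H^1_0)$, $\|V_n\|_Y\le R+1$, and*

$$V_n=SV_0+\mathcal S\Phi_Z(U_n)+o(1),\qquad M_n=\mathcal M_a(u_n,\Omega_n+\beta_nw)+o(1)\tag{4.1}$$

*in $Y$ and $L^p$ respectively, uniformly on $[0,T_n]$. Then*

$$\limsup_n\sup_t\|V_n\|_Y\le R,\qquad\limsup_n\operatorname{dist}(U_n)\le\operatorname{err}(Z).$$

*Proof.* We may pass to subsequences, so assume $T_n\to T'$. Extend $V_n$ to $t>T_n$ by $S(t-T_n)V_n(T_n)$. On $[0,T]$ we then have $V_n=SV_0+\mathcal S\Phi_n+o(1)$, where $\Phi_n=1_{[0,T_n]}\Phi_Z(U_n)$ is bounded in $L^\infty W^{-1,r}$.

Along a subsequence $\Phi_n\rightharpoonup\Phi$, and so $V_n\to V=SV_0+\mathcal S\Phi$ in $C([0,T];Y)$. In particular $u\in L^2H^1_0$. Put $U=(V,\mathcal M_a(V))\in C([0,T];X)$. Lemma 2.2 gives $\sup_{t\le T_n}\|U_n-U\|_X\to0$. It follows that $\Phi=\Phi_Z(U)$ on $(0,T')$, so that $U$ is a mild solution on $[0,T']$. Both claims follow, since $U$ and $\bar U$ are continuous and $[0,T]\setminus I$ is closed. $\square$

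A first consequence is that

$$Z^n\to Z\text{ uniformly on }[0,T]\times\overline D\quad\Longrightarrow\quad\limsup_n\operatorname{err}(Z^n)\le\operatorname{err}(Z).\tag{4.2}$$

Indeed, assume $\operatorname{err}(Z)<\infty$, take any mild solutions $U_n$ for $Z^n$, and stop them if $\|V_n\|_Y$ reaches $R+1$. They satisfy (4.1) with $\beta_n=0$, by (2.2) and (2.4). The lemma shows that no stopping occurs for large $n$, and it bounds $\operatorname{dist}(U_n)$. As the $U_n$ were arbitrary, (4.2) follows.

Now consider actuators of the three special forms

$$Z_1=(0,0,Q_1,0,a_1),\qquad Z_2=(P_2,0,Q_2,0,a_2),\qquad Z_3=(0,0,0,w,0).\tag{4.3}$$

Write $[w]v=w\times v$, and define the two *brackets*

$$\{Z_1,Z_2\}=(0,\,P_2a_1,\,0,\,Q_2a_1-Q_1a_2,\,0),\qquad w\star Z_1=(0,\,0,\,-Q_1[w],\,0,\,w\times a_1).$$

**Proposition 4.2.** *Let $Z$ be a control, and let $\theta,\psi\in C_c^\infty(I)$ with $\psi=1$ on $\operatorname{supp}\theta$. Put*

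$$\Lambda=(\log n)^2,\qquad\alpha=\Lambda^{-1}\psi\cos nt,\qquad\beta=2\Lambda\theta\cos nt,$$

$$Z^n=Z+\dot\alpha Z_1+\beta Z_2+\dot\beta Z_3,\qquad Z^*=Z+\theta\big(\{Z_1,Z_2\}+w\star Z_1\big).$$

*Then $\limsup_n\operatorname{err}(Z^n)\le\operatorname{err}(Z^*)$.*

The proof uses three estimates, which are proved in Appendix B.

**Lemma 4.3.** *The following bounds hold on every interval $[0,T']\subset[0,T]$, with constants independent of $T'$ and of $n\ge2$.*

*(i) $\|\mathcal S(\cos(n\,\cdot)\,\Xi)\|_{L^\infty Y}\le Cn^{-\delta(1-\nu)}\|\Xi\|_{C^\delta W^{-1,r}}$.*

*(ii) If $N\in C([0,T'];L^p)$, $N(0)=0$ and $\partial_tN=N_1+N_2$, then*

$$\|\mathcal S(0,\partial_tN)\|_{L^\infty Y}\le C\big(\log n\,\|N\|_{L^\infty L^p}+n^{-1}\|N_1\|_{L^\infty L^p}+n^{\nu+\frac1q-1}\|N_2\|_{L^qW^{-1,r}}\big).$$

*(iii) If $w\in C^\infty(\overline D)$, $\beta\in C^1$, $\beta(0)=0$ and $\gamma=\int_0^t\beta$, then*

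$$\|\mathcal S(0,\dot\beta w)-(0,\beta w)\|_{L^\infty Y}\le C_w\,n^{-\frac1{2p}}\big(\|\beta\|_\infty+n\|\gamma\|_\infty\big).$$

*Proof of Proposition 4.2.* Assume $\operatorname{err}(Z^*)<\infty$, and let $R$ bound $\|V\|_Y$ for all mild solutions for $Z^*$. Let $a$ and $a^*=a+\theta\,w\times a_1$ be the sources of $Z$ and $Z^*$. Set

$$\varrho=\alpha\beta-\theta=\theta\cos2nt,\qquad\gamma=\int_0^t\beta,\qquad m=\alpha a_1+\gamma a_2+\Big(\int_0^t\varrho\Big)\,w\times a_1 .$$

We have $\gamma=O(\Lambda/n)$ and $\int_0^t\varrho=O(1/n)$. Hence (2.6) holds, and in $L^\infty C^1$

$$m=O(\Lambda^{-1}),\qquad\beta m=(\theta+\varrho)a_1+O(\Lambda^2/n).\tag{4.4}$$

Let $U$ be any mild solution for $Z^n$, and remove its oscillations by setting

$$\tilde U=(\tilde V,\tilde M)=(u,\ \Omega-\beta w,\ M-m).$$

We stop it if $\|\tilde V\|_Y$ reaches $R+1$, and call the resulting interval $[0,T_n]$. We shall verify (4.1) for $\tilde U$ and $Z^*$, with bounds independent of $U$.

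*Step 1: the magnetization.* The source of $Z^n$ is $a+\dot\alpha a_1+\beta a_2$. By (2.5) and (4.4), $\tilde M$ solves (2.3) with coefficients $(u,\Omega)$, with $J=\nabla m$, and with source

$$a-\varrho\,w\times a_1+\beta w\times m-u\cdot\nabla m+\tilde\Omega\times m+\mathcal Rm=a^*+O(\Lambda^{-1})\quad\text{in }L^\infty L^p.$$

The constant in (2.4) does not depend on $\Omega$. Therefore

$$\tilde M=\mathcal M_{a^*}(u,\tilde\Omega+\beta w)+O(\Lambda^{-1})\ \text{ in }L^\infty L^p,\qquad\|\tilde M\|_{L^\infty L^p}+\sigma\|\nabla\tilde M\|_{L^2L^2}\le C.\tag{4.5}$$

This is the second half of (4.1).

*Step 2: regularity in time.* Let $t_0=\inf I>0$. The functions $\theta,\alpha,\beta$ vanish on $[0,t_0]$, so we may assume $T_n>t_0$. In this step all norms are taken over $(t_0,T_n)$. We claim that

$$\sigma\|\nabla\tilde M\|_{L^qL^r}=o(\Lambda).\tag{4.6}$$

Suppose $\sigma>0$. By Step 1, $\tilde M$ solves the Neumann heat equation with a right-hand side $\phi\mapsto(G_1,\nabla\phi)+(G_0,\phi)$, where $G_0,G_1=O(\Lambda)$ in $L^\infty L^{p/2}$. By (C.1), $\|\nabla\tilde M\|_{L^sL^{p/2}}\le C_s\Lambda$ for every $s<\infty$. Since $r<p/2$, we can take $s$ large and interpolate with the $L^2L^2$ bound in (4.5), giving the latter a small positive weight. This proves (4.6).

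The equation for $M$ now reads

$$\partial_tM-\dot\alpha a_1=\beta(a_2+w\times\tilde M)+G,\qquad\|G\|_{L^qW^{-1,r}}=o(\Lambda),\tag{4.7}$$

where $G=\sigma\Delta M-\operatorname{div}(u\otimes M)+\tilde\Omega\times M+\beta w\times m+\mathcal RM+a$. In particular $\partial_t\tilde M=O(\Lambda)$ in $L^qW^{-1,r}$.

The actuators $Z_1$ and $Z_3$ exert no force. Hence the first component of $\Phi_{Z^n}(U)$ is $O(\Lambda)$ in $L^\infty W^{-1,r}$. Using (2.1) and (2.2) for $u$, we conclude that

$$\|\tilde M\|_{C^\delta W^{-1,r}}+\|u\|_{C^\delta L^\infty}\le C\Lambda.\tag{4.8}$$

*Step 3: the velocity and the spin.* Put $N=\alpha Q_1(M-\frac12\alpha a_1)$. By (4.7),

$$
\begin{aligned}
\partial_tN&=\dot\alpha Q_1M+\alpha Q_1(\partial_tM-\dot\alpha a_1)\\
&=\dot\alpha Q_1M+(\theta+\varrho)\,Q_1(a_2+w\times\tilde M)+\alpha Q_1G,
\end{aligned}\tag{4.9}
$$

and the last term is $o(1)$ in $L^qW^{-1,r}$. Since $\mathcal N$ is affine in $\Omega$, (4.4) gives, in the same norm,

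$$\mathcal N(U)=\mathcal N(\tilde U)+\beta\,(2\zeta\operatorname{curl}w,\,-u\cdot\nabla w)+o(1),$$

$$\beta(P_2M,Q_2M)=\beta(P_2\tilde M,Q_2\tilde M)+(\theta+\varrho)(P_2a_1,Q_2a_1)+o(1).$$

Define

$$\Xi=\big(P_2a_1,\ Q_2a_1-Q_1a_2-Q_1(w\times\tilde M)\big),\qquad\Xi'=\big(2\zeta\operatorname{curl}w+P_2\tilde M,\ Q_2\tilde M-u\cdot\nabla w\big).$$

By the definition of the brackets, $\Phi_{Z^*}(\tilde U)=\Phi_Z(\tilde U)+\theta\Xi$. Eliminating $\dot\alpha Q_1M$ by means of (4.9), we find

$$\Phi_{Z^n}(U)=\Phi_{Z^*}(\tilde U)+\varrho\,\Xi+\beta\,\Xi'+(0,\partial_tN+\dot\beta w)+o(1)\quad\text{in }L^qW^{-1,r}.$$

Consequently

$$\tilde V=SV_0+\mathcal S\Phi_{Z^*}(\tilde U)+\mathcal S(\varrho\,\Xi+\beta\,\Xi')+\mathcal S(0,\partial_tN)+\big[\mathcal S(0,\dot\beta w)-(0,\beta w)\big]+o(1).$$

We estimate the three error terms in $L^\infty Y$.

- By (4.8), $\theta\Xi$ and $\theta\Xi'$ are $O(\Lambda)$ in $C^\delta W^{-1,r}$. Lemma 4.3(i) bounds the first term by $C\Lambda^2n^{-\delta(1-\nu)}$.
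- In $L^\infty L^p$ we have $N=O(\Lambda^{-1})$ and $N_1:=\dot\alpha Q_1M=O(n/\Lambda)$. By (4.9), $\partial_tN-N_1=O(1)$ in $L^qW^{-1,r}$. Lemma 4.3(ii) bounds the second term by $C\Lambda^{-1}\log n+o(1)$.
- Lemma 4.3(iii) bounds the third term by $C\Lambda n^{-1/(2p)}$.

All three tend to zero, so (4.1) holds.

By Lemma 4.1, no stopping occurs for large $n$, and $\limsup\operatorname{dist}(\tilde U)\le\operatorname{err}(Z^*)$. Finally, $\beta=0$ outside $I$, so $\operatorname{dist}(U)\le\operatorname{dist}(\tilde U)+C\Lambda^{-1}$. The solutions $U$ were arbitrary, and the proposition follows. $\square$

## 5. Reduction to $d$ coils

Let $\mathcal E_0$ be the span of $Z_{e_1},\dots,Z_{e_{d-1}},Z_y$ and of the gradient forces $(0,\nabla\pi,0,0,0)$, which have no effect on (2.7). Let $\mathcal E_{j+1}$ be spanned by $\mathcal E_j$ and by all brackets $\{Z_1,Z_2\}$ and $w\star Z_1$ formed from actuators (4.3) in $\mathcal E_j$. Put $\mathcal E_\infty=\bigcup_j\mathcal E_j$.

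**Lemma 5.1.** *Every element of $\mathcal F$ is a uniform limit of elements of $\mathcal E_\infty$.*

*Proof.* Let $\mathcal G$ be the space of elements of $\mathcal E_\infty$ of the form $(0,0,Q,0,a)$, and let $\mathcal W=\{w:(0,0,0,w,0)\in\mathcal E_\infty\}$. For $j<d$ we have $\Gamma_{e_j}=Z_{e_j}\in\mathcal G$. The definitions give

$$\{\Gamma_b,\Gamma_{b'}\}=\Big(0,0,0,\frac{2\kappa}k\,b\times b',0\Big),\qquad\{\Gamma_b,Z_y\}=\Big(0,\ \kappa\,b\cdot\nabla y,\ 0,\ \frac{2\kappa}k\,b\times y,\ 0\Big).\tag{5.1}$$

It suffices to prove that every $\Gamma_b$ lies in the uniform closure $\overline{\mathcal G}$. Indeed, the bracket is continuous in the uniform norm. The first formula in (5.1) then yields all torques $g$, and the second yields all forces $f$, because $\nabla y$ is invertible.

Since $e_j\cdot\nabla y=\nabla y_j$ is a gradient, (5.1) shows that $e_j\times y\in\mathcal W$ for $j<d$.

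*The case $d=3$.* We also have $e_3=e_1\times e_2\in\mathcal W$. Matrix-valued functions $B$ act on the left by

$$B\cdot(0,0,Q,0,a)=(0,0,QB^{\mathsf T},0,Ba),$$

and $w\star Z_1=[w]\cdot Z_1$. Hence $\mathcal G$ is invariant under the real unital algebra $\mathfrak A$ generated by

$$[e_3]\qquad\text{and}\qquad[e_j\times y]=y\,e_j^{\mathsf T}-e_j\,y^{\mathsf T},\quad j=1,2 .$$

We claim that $\mathfrak A$ is dense in $C(\overline D;\mathbb R^{3\times3})$. Write $E_{il}=e_ie_l^{\mathsf T}$. The algebra contains

$$E_{33}=\mathrm{Id}+[e_3]^2,\qquad y_3E_{3j}=E_{33}[e_j\times y],\qquad y_3E_{j3}=-[e_j\times y]E_{33}.$$

Taking products and sums gives $y_3^2\,\mathrm{Id}\in\mathfrak A$. As $y_3>0$ on $\overline D$, the Weierstrass theorem gives $y_3^{-1}\mathrm{Id}\in\overline{\mathfrak A}$. Thus every $E_{il}$ lies in $\overline{\mathfrak A}$.

It follows that $B_{il}\,\mathrm{Id}=\sum_jE_{ji}BE_{lj}\in\overline{\mathfrak A}$ for every $B\in\mathfrak A$. The entries of the generators include $y_1,y_2,y_3$, which separate the points of $\overline D$. The Stone–Weierstrass theorem proves the claim.

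A direct computation gives

$$\Gamma_{e_3}=(E_{31}-E_{13})\cdot\Gamma_{e_1}-E_{23}\cdot\Gamma_{e_2},$$

since both sides have source $\kappa e_3$ and torque $k^{-1}(M_2e_1-M_1e_2)$. Therefore $\Gamma_b=\sum_{j=1}^3(b_j\mathrm{Id})\cdot\Gamma_{e_j}\in\overline{\mathcal G}$.

*The case $d=2$.* Identify horizontal vectors with complex numbers and vertical vectors with real numbers. Then $w\star\Gamma_b=\Gamma_{iwb}$. We know that $y_2=e_1\times y\in\mathcal W$, so $\Gamma_{iy_2}\in\mathcal G$. For $b=iy_2=y_2e_2$, the field $b\cdot\nabla y=\nabla(y_2^2/2)$ is again a gradient, and $b\times y=-y_1y_2$. Thus $y_1y_2\in\mathcal W$.

It follows that $\Gamma_b\in\mathcal G$ for every $b$ in the real unital algebra generated by $iy_2$ and $iy_1y_2$. This algebra contains $y_2^2$ and $y_1y_2^2$, which separate points. Its closure therefore contains all continuous real functions and their products with $iy_2$. Since $y_2>0$, it is all of $C(\overline D;\mathbb C)$. $\square$

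*Proof of Theorem 1.2.* We may assume $\varepsilon\le1$. Proposition 3.1 provides $I$ and a control in $C_c^\infty(I)\otimes\mathcal F$ with error less than $\varepsilon$. By Lemma 5.1 and (4.2), there is such a control in $C_c^\infty(I)\otimes\mathcal E_j$ for some $j$.

If $j\ge1$, write it as $Z'+\sum_{i=1}^{i_0}\theta_iB_i$, where $Z'\in C_c^\infty(I)\otimes\mathcal E_{j-1}$ and each $B_i$ is a bracket of elements of $\mathcal E_{j-1}$. Apply Proposition 4.2, with $w=0$ or with $Z_2=0$ according to the type of the bracket. It replaces one term $\theta_iB_i$ by an element of $C_c^\infty(I)\otimes\mathcal E_{j-1}$ and keeps the error below $\varepsilon$. After $i_0$ applications, $j$ has decreased by one.

We eventually reach $\mathcal E_0$. Discarding the gradient forces leaves a control $Z_h$, with $h$ of the form (1.2), such that $\operatorname{err}(Z_h)<\varepsilon$. Proposition 2.3 concludes the proof. $\square$

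*Proof of Theorem 1.3.* The field $v=(\partial_t\Psi_t)\circ\Psi_t^{-1}$ is smooth and divergence-free, and it vanishes on $\partial D$. Apply Theorem 1.2 with accuracy $\varepsilon_1$ to the path

$$\bar U(t)=\big(v(t)+(1-t/\varepsilon_1)_+(u_0-v(0)),\ \Omega_0,\ M_0\big).$$

Every weak solution then satisfies $\int_0^T\|u-v\|_\infty\le C\varepsilon_1$. Since $v$ is Lipschitz, Gronwall's inequality gives $|x(t)-\Psi_t(x(0))|\le C'\varepsilon_1$, with $C'$ independent of $\varepsilon_1$. $\square$

*Proof of Theorem 1.4.* By (4.2), it suffices to prove the following form of Runge's theorem: every function $\phi$ harmonic near $\overline D$ is a limit in $C^2(\overline D)$ of potentials $\Delta^{-1}F$, with $F\in C_c^\infty(\mathcal O)$ of mean zero.

A continuous functional that annihilates these potentials defines a distribution $\mu$ supported in $\overline D$, whose Newtonian potential $\Delta^{-1}\mu$ is constant on $\mathcal O$. By analyticity it is constant on $\mathbb R^d\setminus\overline D$, and its behaviour at infinity forces the constant to be zero. Hence $\langle\mu,\phi\rangle=\langle\Delta^{-1}\mu,\Delta\phi\rangle=0$. The Hahn–Banach theorem concludes the proof. $\square$

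## Appendix A. A compactness result

*Proof of Lemma 2.1.* For smooth coefficients and data with compact support in $D$, the problem is classical, since $\mathcal R$ is a bounded perturbation. Test it with $|M|^{\ell-2}M$, where $\ell\ge2$. The transport and rotation terms vanish, and

$$-(\nabla M+J):\nabla(|M|^{\ell-2}M)\le|M|^{\ell-2}\big(-\tfrac12|\nabla M|^2+C|J|^2\big).$$

Thus

$$\frac d{dt}\|M\|_\ell^2\le C\big(\|M\|_\ell^2+\|a\|_\ell\|M\|_\ell+\|J\|_\ell^2\big),$$

and the case $\ell=2$ also controls $\sigma\nabla M$. This gives (2.4). Strong approximation of the coefficients and data, followed by a weak limit, gives a solution in general.

Every solution in the stated class with $J=0$ satisfies

$$\tfrac12\|M(t)\|_2^2+\int_0^t\big(\sigma\|\nabla M\|_2^2-(\mathcal RM,M)\big)=\tfrac12\|M_0\|_2^2+\int_0^t(a,M).\tag{A.1}$$

For $\sigma>0$ we may test with $M$, because $\partial_tM\in L^2(H^1)'+L^1L^2$. This also gives $M\in C([0,T];L^2)$ for any $J$.

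For $\sigma=0$, the extensions of $u$ and $M$ by zero solve the transport equation in $\mathbb R^d$. We mollify this equation and multiply by the mollification of $M$, which is bounded in $L^\infty L^4$. The commutator tends to zero in $L^1L^{4/3}$ (Appendix C), and (A.1) follows. Together with weak continuity, it gives $M\in C([0,T];L^2)$.

Uniqueness follows from (A.1), since $\mathcal R\le0$. Continuity in $L^\ell$ follows by interpolation when the data are bounded, and in general by density and (2.4). $\square$

*Proof of Lemma 2.2.* Let $M_n=\mathcal M_a(u_n,\Omega_n+\beta_nw)$. By (2.4), this sequence is bounded in $L^\infty L^\ell$ for every finite $\ell$. It therefore suffices to prove convergence in $C([0,T];L^2)$.

For each smooth $\phi$, equation (2.3) bounds $(M_n,\phi)$ in $H^1(0,T)$ by $C_\phi(1+\|\beta_n\|_\infty)$. We apply this to $\phi\times w$ and integrate by parts in time. By (2.6),

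$$\sup_t\Big|\int_0^t\beta_n\,(w\times M_n,\phi)\Big|\to0.$$

So $(M_n,\phi)$ is the sum of a bounded sequence in $H^1(0,T)$ and a sequence that tends uniformly to zero. Along a subsequence, $M_n(t)\rightharpoonup M(t)$ in $L^2$ uniformly in $t$, and $\sigma\nabla M_n\rightharpoonup\sigma\nabla M$ in $L^2L^2$. Passing to the limit in (2.3) shows that $M=\mathcal M_a(u,\Omega)$.

Let $t_n\to t$. Both $M_n$ and $M$ satisfy (A.1), in which the spin does not appear. The integral on the left is weakly lower semicontinuous, because $-\mathcal R$ is symmetric and nonnegative. The integral on the right converges. Hence $\limsup\|M_n(t_n)\|_2\le\|M(t)\|_2$, and $M_n(t_n)\to M(t)$ strongly. This proves uniform convergence. The limit is unique, so the whole sequence converges. $\square$

## Appendix B. Technical estimates

We prove Lemma 4.3. In each case we split the Duhamel integral at a time $t'$ and integrate by parts on $[0,t']$. That part is absent if $t'=0$.

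*Proof of (i).* Normalize $\|\Xi\|_{C^\delta W^{-1,r}}=1$. Summing over periods shows that $\Theta(s)=\int_0^s\cos(ns')\,\Xi(s')\,ds'$ is $O(n^{-\delta})$ in $W^{-1,r}$. Take $t'=(t-n^{-\delta})_+$. By (2.1), the integral over $[t',t]$ is $O(n^{-\delta(1-\nu)})$. The remaining part equals

$$S(t-t')\Theta(t')+\int_0^{t'}(\partial_tS)(t-s)\,\Theta(s)\,ds,$$

which is $O(n^{-\delta}n^{\delta\nu})$, again by (2.1).

*Proof of (ii).* Take $t'=(t-1/n)_+$. On $[t',t]$ we use the boundedness of $e^{-tL}$ on $L^p$ for $N_1$, and (2.1) with Hölder's inequality for $N_2$. This gives the last two terms of the bound. The remaining part equals

$$e^{-(t-t')L}N(t')-\int_0^{t'}Le^{-(t-s)L}N(s)\,ds.$$

Since $\|Le^{-tL}\|_{L^p\to L^p}\le C/t$, it is bounded by $C\log n\,\|N\|_{L^\infty L^p}$.

*Proof of (iii).* Cutting off $w$ at distance $\sqrt t$ from $\partial D$, write $w=w'+w''$, with $w'\in C_c^\infty(D)$, $\|Lw'\|_p\le Ct^{\frac1{2p}-1}$ and $\|w''\|_p\le Ct^{\frac1{2p}}$. By analyticity,

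$$\|L^je^{-tL}w\|_p\le Ct^{\frac1{2p}-j},\qquad j=1,2.$$

The quantity to be estimated is $-\int_0^t\beta(s)Le^{-(t-s)L}w\,ds$. Take $t'=(t-1/n)_+$. The part over $[t',t]$ is $O(n^{-\frac1{2p}}\|\beta\|_\infty)$. Up to sign, the remaining part is

$$\gamma(t')Le^{-(t-t')L}w-\int_0^{t'}\gamma(s)L^2e^{-(t-s)L}w\,ds=O\big(n^{1-\frac1{2p}}\|\gamma\|_\infty\big).\qquad\square$$

## Appendix C. Overview of the linear theory

We collect the classical results used above.

*Semigroups.* For $1<\ell<\infty$, the operators $-A$ and $-L$ generate analytic semigroups on the solenoidal subspace of $L^\ell$ and on $L^\ell$ respectively. Their domains are the intersections of these spaces with $W^{2,\ell}\cap W_0^{1,\ell}$ [9, 12]. The Stokes semigroup is strongly continuous on $\mathcal C_0$ [1]. This space contains all divergence-free fields in $W^{1,r}_0$, since $r>d$.

By duality, $\|S(t)\Phi\|_r\le Ct^{-1/2}\|\Phi\|_{W^{-1,r}}$. Analyticity and the Gagliardo–Nirenberg inequalities then give (2.1). By interpolation,

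$$\|S(t)\Phi\|_{C^\delta}+s^{-\delta}\|S(t+s)\Phi-S(t)\Phi\|_\infty\le Ct^{-\nu-\delta}\|\Phi\|_{W^{-1,r}}.$$

Hölder's inequality yields (2.2) whenever $\nu+\delta+1/q<1$.

*Maximal regularity.* Let $\sigma>0$, $t_0>0$ and $2\le s,\ell<\infty$. If

$$\frac d{dt}(N,\phi)+\sigma(\nabla N,\nabla\phi)=(G_1,\nabla\phi)+(G_0,\phi)\qquad\forall\phi\in C^\infty(\overline D),$$

then

$$\|\nabla N\|_{L^s(t_0,T;L^\ell)}\le C\big(\|N(0)\|_\ell+\|G_0\|_{L^sL^\ell}+\|G_1\|_{L^sL^\ell}\big).\tag{C.1}$$

This is the maximal $L^s$ regularity of the Neumann Laplacian on $L^\ell$ [9], conjugated by the operator $(1-\Delta)^{1/2}$, whose domain is $W^{1,\ell}$ [23].

*The commutator lemma* [10, Lemma II.1]. If $u\in L^2(0,T;H^1(\mathbb R^d))$ is divergence-free, $M\in L^\infty(0,T;L^4(\mathbb R^d))$ and $\rho_\epsilon$ is a mollifier, then

$$\rho_\epsilon*(u\cdot\nabla M)-u\cdot\nabla(\rho_\epsilon*M)\to0\quad\text{in }L^1(0,T;L^{4/3}_{\rm loc}).$$
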